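# Quantum Solvers on a Large Grid: The Price of a Non-linear Forecast

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weather model with $d$ variables fits into about $\log_2 d$ qubits, and it has been suggested that a few copies of such a state suffice to integrate non-linear equations. We determine the best accuracy that any quantum algorithm can reach for local models on a large grid, with independent initial values and a fixed lead time. As resources grow, the optimal fidelity climbs a staircase. The height of step $k$ is the fraction of the forecast captured by the best polynomial of degree $k$. This step begins at $d^{1-1/k}$ copies of the initial state, or at $d^{(2^{k-1}-1)/(2^k-1)}$ calls to a circuit that prepares it. Any fixed rate of depolarising noise moves the second staircase back onto the first. For the Lorenz-96 model, high accuracy requires nearly $d$ copies or nearly $\sqrt d$ calls, however short the forecast.

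**Capsule.** Matching algorithms and lower bounds show how the cost of a non-linear quantum forecast grows with the size of the grid.

## 1. Introduction

Tennie and Palmer (2022) asked whether quantum computers could take over numerical weather prediction. They noted that thirty qubits can hold a billion variables, and they tested the mean-field solver of Lloyd et al. (2020) on $\dot x=x-ax^3$. With $N$ copies of the initial state, the solver stayed accurate for about $N$ time steps. They expected strong non-linearity and instability to raise the number of copies, and they regarded read-out and noise as the main obstacles. Their test had a single variable. Here we ask what happens when there are $d$ of them.

The best-known lower bounds concern long times. Liu et al. (2021), Lewis et al. (2024) and Ameri et al. (2026) showed that instability can make the cost exponential in the lead time. Less is known about the size of the grid. Ye et al. (2026) found that estimating local scalar observables of sign-encoded fields takes $d^{1-1/q}$ copies, where $q$ depends on the observable. Their algorithms have no access to the circuit that prepares the state.

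Given that circuit, the general methods for transforming amplitudes (Guo et al. 2024; Rattew and Rebentrost 2023) use at least of order $\sqrt d$ calls on a field spread over the grid. Bhateja et al. (2026) reduced this to $O(d^{1/3})$ for the entrywise product of two states with amplitudes of equal modulus. They also proved an $\Omega(d^{1/3})$ bound for squaring a Haar-random state.

We treat every local model and every degree of non-linearity, with copies, with calls and with noisy calls. In each case we find the limiting optimal fidelity itself. To our knowledge, this exact law is new, as are the matching bounds for calls beyond degree two and the collapse under noise. The exponents for calls are those of multi-collision finding (Hosoyamada et al. 2019; Liu and Zhandry 2019), and our proofs adapt ideas from that subject.

As in Tennie and Palmer's review, the discussion is divided into the Good, the Bad and the Noisy. All proofs are in the appendix.

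## 2. The Good

### a. Key elements of the forecast problem

The initial values $x_1,\dots,x_d$ are independent, with a common distribution $\mu$ on $[-R,R]$. The index runs over grid points and physical variables, and we call each index a *site*. The forecast at a fixed lead time is $\Phi(x)\in\mathbb R^d$. We make two assumptions, with constants independent of $d$.

**(H1) The fields are of order one.** We have $|\Phi_i|\le C_0$ and $\mathbb E|\Phi|^2\ge c_0d$, where $c_0>0$.

**(H2) The model is local.** For each $\delta>0$ there are an integer $w$ and sets of sites $I_1,\dots,I_d$, called *windows*, with the following properties. Each window has at most $w$ sites, and each site lies in at most $w$ windows. Each $\Phi_i$ is uniformly within $\delta$ of a function $g_i$ of the variables in $I_i$.

Assumption (H2) holds for a fixed number of explicit steps with a local stencil. It also holds for lattice differential equations whose solutions stay uniformly bounded (appendix E).

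Following Leyton and Osborne (2008), we encode the input together with one dummy amplitude:

$$
\psi_x=\frac{|0\rangle+X}{\sqrt{1+|X|^2}},\qquad X=\frac1{2R\sqrt d}\sum_{j=1}^d x_j|j\rangle,\qquad |X|\le\tfrac12. \tag{1}
$$

The target is $\hat\Phi_x=\sum_i\Phi_i(x)|i\rangle/|\Phi(x)|$, chosen arbitrarily if $\Phi(x)=0$. An algorithm with output $\rho_x$ has mean fidelity $\mathbb E\langle\hat\Phi_x|\rho_x|\hat\Phi_x\rangle$.

The algorithm knows $\Phi$ and $\mu$, and every operation that does not depend on $x$ is free. It learns about $x$ in one of three ways.

- **Copies.** It receives $N$ copies of $\psi_x$.
- **Calls.** It makes $N$ controlled calls to a unitary $U_x$ or its inverse. Here $U_x|*\rangle=\psi_x$, where $|*\rangle$ is an extra basis state. The algorithm must work for every such unitary.
- **Noisy calls.** It makes $N$ such calls. After each one, independently with probability $\eta$, the control and target registers are replaced by the maximally mixed state.

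We write $\mathcal F_{\rm copy}(N)$, $\mathcal F_{\rm call}(N)$ and $\mathcal F_{\rm noisy}(N)$ for the optimal mean fidelities.

Let $P_k$ be the least-squares projection in $L^2(\mu^d)$ onto polynomials of total degree at most $k$. Define

$$
W_k=\frac{\sum_i\mathbb E(P_k\Phi_i)^2}{\sum_i\mathbb E\,\Phi_i^2},\qquad
\alpha_k=1-\frac1k,\qquad
\beta_k=\frac{2^{k-1}-1}{2^k-1}. \tag{2}
$$

Thus $W_k$ is the share of the mean-square forecast explained by polynomial regression of degree $k$.

**Theorem 1.** *Assume (H1) and (H2). Fix $k\ge1$ and $\gamma>0$, put $N=\lfloor d^\gamma\rfloor$, and let $d\to\infty$.*

*(a) If $\alpha_k<\gamma<\alpha_{k+1}$, then $\mathcal F_{\rm copy}(N)=W_k+o(1)$.*

*(b) If $\beta_k<\gamma<\beta_{k+1}$, then $\mathcal F_{\rm call}(N)=W_k+o(1)$.*

*(c) If $\alpha_k<\gamma<\alpha_{k+1}$ and $\eta\in(0,1)$ is fixed, then $\mathcal F_{\rm noisy}(N)=W_k+o(1)$.*

| Degree $k$ | 1 | 2 | 3 | 4 | 5 | $\to\infty$ |
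|---|---|---|---|---|---|---|
| Copies or noisy calls, $\alpha_k$ | 0 | 1/2 | 2/3 | 3/4 | 4/5 | 1 |
| Calls, $\beta_k$ | 0 | 1/3 | 3/7 | 7/15 | 15/31 | 1/2 |

### b. A collision solver

Amplitudes multiply when several registers point to the same site (cf. Holmes et al. 2023). We call this a collision. Among somewhat more than $d^{1-1/k}$ copies, some $k$ registers will collide. We measure *which registers* collide without measuring *where*. This leaves a superposition over all sites of products of $k$ amplitudes, from which any local polynomial of degree $k$ can be extracted.

With calls, we can steer towards collisions. We keep a stock of $M$ states of degree $l$ and amplify a fresh state until it meets one of them. This takes about $\sqrt{d/M}$ calls and gives a state of degree $l+1$. For $l=1$ it is the coherent version of the search of Brassard et al. (1998) used by Bhateja et al. (2026).

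Higher degrees require the same unmeasured stock to be used many times. We show that each use disturbs it by only $O(M^{-1/2})$. The stocks needed at successive degrees shrink fast enough for the total disturbance to vanish. Every fixed degree can therefore be reached with polynomially fewer than $\sqrt d$ calls (appendix B).

## 3. The Bad

No algorithm does better than the collision solver. To see this, we expand the state of the whole computer in orthogonal polynomials of the initial data, and count the windows in which it has degree at least $l$. This count grows slowly with each copy or call. While almost no weight has reached degree $k+1$, the output carries no trace of the part of the forecast above degree $k$. Appendix C makes this precise, using a real-variable form of the recording method of Zhandry (2019) and Liu and Zhandry (2019).

The case $k=1$ is already restrictive. With $d^\gamma$ copies for $\gamma<1/2$, or $d^\gamma$ calls for $\gamma<1/3$, no quantum solver asymptotically beats *linear regression*. This includes the mean-field solver whenever its number of copies is independent of $d$.

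Consider two examples, both with $\mu$ uniform on $[-R,R]$. The first places Tennie and Palmer's model at every site:

$$
\dot x_i=x_i-ax_i^3,\qquad a>0. \tag{3}
$$

The second is the model of Lorenz (1996), on a ring with $d$ even:

$$
\dot x_i=(x_{i+1}-x_{i-2})x_{i-1}-x_i+F. \tag{4}
$$

**Corollary 2.** *Take (3) at any lead time $T>0$, or (4) at any lead time $0<T\le R/(8R^2+|F|)$. For every $\xi>0$ there is an $\varepsilon>0$ such that, for all large $d$, mean fidelity $1-\varepsilon$ requires more than $d^{1-\xi}$ copies, or more than $d^{1/2-\xi}$ calls.*

For (3) at long lead times, the heights of the steps approach

$$
W_1=W_2=\tfrac34,\qquad W_3=W_4=\tfrac{55}{64},\qquad W_5=W_6=\tfrac{231}{256}.
$$

At any sufficiently long fixed lead time, a fidelity of 90% therefore costs $d^{4/5+o(1)}$ copies or $d^{15/31+o(1)}$ calls.

Chaos plays no part here. The corollary includes (4) with $F=0$ and $R<1/4$, where the flow is a contraction in the maximum norm. Read-out plays no part either, since we ask only for a quantum state.

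There is no conflict with algorithms whose cost is logarithmic in $d$, such as that of Liu et al. (2021). They require control of the operator norm of the non-linearity acting on the normalised state. For fields of order one at every site, the quadratic term of (4) has norm of order $\sqrt d$ in those variables.

## 4. The Noisy

Part (c) of Theorem 1 carries two messages. First, noise costs nothing on the staircase for copies. A collision involves only $k$ registers, so a constant amount of purification per register is enough.

Second, any fixed noise rate removes the whole advantage of a circuit over copies. This holds even if all other operations are perfect and the algorithm is told which calls have failed. For the models in Corollary 2, nearly $d^{1/2}$ calls become nearly $d$.

Similar losses are known for search (Regev and Schiff 2008; Rosmanis 2023) and for finding pairwise collisions (Hamoudi et al. 2022). Our proof borrows a device from quantum metrology, where the environment of a channel is chosen to minimise its response to a parameter (Fujiwara and Imai 2008; Demkowicz-Dobrzański et al. 2012). In appendix D we construct an environment that cancels the coherent response for all $x$ and in all directions at once. A noisy call then obeys the same estimates as a copy.

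## 5. Conclusions

For local non-linear models, the number of copies that a quantum solver needs is a power of the grid size. Access to the preparation circuit lowers that power, and noise restores it. The exponential saving in memory does not give an exponential saving in cost. If individual initial values can instead be looked up, (H2) already lets a classical computer evaluate any one forecast variable from a number of values independent of $d$.

The result has limits:

- It is asymptotic in $d$ at fixed degree and lead time, and it counts copies and calls, not gates.
- The lower bounds apply to any solver that must handle all bounded initial data. Smooth or otherwise compressible data may be cheaper.
- We have not treated non-local operations such as a global pressure solve, or algorithms that return only a scalar.
- We do not settle Tennie and Palmer's observation that the mean-field output resembles an ensemble average.

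## Data Availability Statement

No data were used and no numerical experiments were performed.

## Appendix

Throughout, $c$ and $C$ denote positive constants independent of $d$ and $x$. They may depend on $k$, $\delta$, $w$, $\mu$, $R$, $\eta$, $c_0$ and $C_0$.

### A. Reduction to finite windows

Fix a small $\delta$ and take $g_i$ and $I_i$ from (H2). Each window meets at most $w^2$ windows. Hence any average over $i$ of uniformly bounded functions of the windows $I_i$ has variance $O(1/d)$.

In particular, $|g|^2\ge c_0d/5$ with probability $1-o(1)$. Replacing $\Phi$ by $g$ therefore changes all mean fidelities by $O(\delta)+o(1)$, and changes $W_k$ by $O(\delta)$. The implied constants here depend only on $c_0$ and $C_0$. It suffices to prove Theorem 1 for $g$, up to $O(\delta)$, and then let $\delta\to0$.

Let $h_0=1,h_1,\dots$ be the orthonormal polynomials of $\mu$. The products $h_{\mathbf n}(x)=\prod_jh_{n_j}(x_j)$ form an orthonormal basis of $L^2(\mu^d)$. Put

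$$
p_i=P_kg_i,\qquad r_i=g_i-p_i.
$$

Both depend only on the variables in $I_i$. The coefficients of $p_i$ are uniformly bounded, and so $p_i$ and $r_i$ are uniformly bounded. Since $\mathbb E\,p_ig_i=\mathbb E\,p_i^2$, the variance bound gives

$$
\frac{|p|^2}{|g|^2}=W_k+o(1),\qquad \frac{p\cdot g}{|g|^2}=W_k+o(1)\qquad\text{in probability}. \tag{5}
$$

### B. The collision solver

We prove that fidelity $W_k-o(1)$ is attainable in parts (a) and (b). We may assume $W_k\ge\delta$. By (5), the state $\hat p\propto\sum_ip_i|i\rangle$ then has mean fidelity $W_k+o(1)$.

Let $v_i\in\mathbb R^{w+1}$ consist of the entry $1$ followed by the values $x_j/R$ for $j\in I_i$, padded with zeros. Define unit vectors

$$
\phi_l\propto\sum_i|i\rangle\otimes v_i^{\otimes l},\qquad 1\le l\le k.
$$

We call the second factor the *label*. Since $1\le|v_i|^2\le1+w$, these states are *flat*: each site has probability between $c/d$ and $C/d$.

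**First and last steps.** Write $e_0,\dots,e_w$ for the label basis and $j(i)$ for the position of $j$ in $I_i$. Define

$$
L|0\rangle=d^{-1/2}\sum_i|i\rangle e_0,\qquad L|j\rangle=2\sum_{i:\,j\in I_i}|i\rangle e_{j(i)}.
$$

These images are orthogonal, so $L/(2\sqrt w)$ is a contraction. Used as a measurement operator, it turns $\psi_x$ into $\phi_1$ with probability at least $1/(5w)$.

Next, write $p_i=c_i\cdot v_i^{\otimes k}$ with $|c_i|\le C$. The contraction $C^{-1}\sum_i|i\rangle\langle i|\otimes c_i^{T}$ turns $\phi_k$ into $\hat p$ with probability at least $c|p|^2/d$. By (5), this is bounded below outside a set of inputs of probability $o(1)$. A fixed number of attempts makes failure as unlikely as we wish. It is therefore enough to prove the following statement.

**(P)** *For every $\varepsilon>0$, the state $\phi_k$ can be prepared within trace distance $\varepsilon+o(1)$, uniformly in $x$, from $o(N)$ copies or calls.*

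**Copies.** The case $k=1$ is immediate. For $k\ge2$, take $n=\lfloor d^{\alpha_k}/\ln d\rfloor$ copies of $\phi_1$. For each set $\tau$ of $k$ registers, let $E_\tau$ project onto the event that their sites agree. These projectors are diagonal in the site basis, so their statistics are those of independent flat samples.

The event $E_\tau$ has probability at least $cd^{1-k}$. Given $E_\tau$, another set that meets $\tau$ collides with probability at most $Cn/d$. A set disjoint from $\tau$ collides with probability at most $Cn^k/d^{k-1}$. Both bounds are $o(1)$.

Measure the mutually orthogonal projectors "$\tau$ is the only colliding set", together with their complement. Some $\tau$ is returned with probability at least $cn^k/d^{k-1}\ge c(\ln d)^{-k}$. The resulting state has fidelity $1-o(1)$ with the normalisation of $E_\tau\phi_1^{\otimes n}$.

In that state, the registers in $\tau$ hold a multiple of $\sum_i|i\rangle^{\otimes k}\otimes v_i^{\otimes k}$. Subtracting the first site index from the others gives $\phi_k$. With $\lceil(\ln d)^{k+1}\rceil$ repetitions, the procedure succeeds with probability $1-o(1)$. This proves (P) for $\gamma>\alpha_k$.

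**Calls.** We use fixed-point amplitude amplification (Gilyén et al. 2019, Theorem 27), in the following form. Let $V$ be unitary and $\Pi$ a projector, with $\|\Pi V|0\rangle\|>b>0$. Then $O(b^{-1}\log(1/\epsilon))$ uses of $V$, $V^\dagger$ and gates controlled by $\Pi$ prepare a vector within $\epsilon$ of $\Pi V|0\rangle/\|\Pi V|0\rangle\|$. The circuit depends only on $b$ and $\epsilon$.

Applied to a unitary dilation of $L/(2\sqrt w)$, this prepares $\phi_1$ within $d^{-3}$ using $O(\log d)$ calls. The resulting unitary is within $d^{-3}$ in operator norm of a unitary $V$ that prepares $\phi_1$ exactly. We shall use it fewer than $d$ times, so we may analyse the algorithm with $V$ in its place.

**Lemma 3.** *Let $1\le M\le\sqrt d$ and $1\le l<k$. A unitary circuit with $O(\sqrt{d/M}\log d)$ uses of $V$ and $V^\dagger$ maps $\phi_l^{\otimes M}$ to within $CM^{-1/2}$ of $\phi_{l+1}\otimes\phi_l^{\otimes(M-1)}$, with ancillas starting and ending in fixed states.*

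*Proof.* Add a new register to the $M$ stock registers, and put $\chi=\phi_l^{\otimes M}\otimes\phi_1$. Let $\hat n$ count the stock registers whose site equals that of the new register, and put $y=\langle\chi,\hat n\chi\rangle$.

On states symmetric in the stock, define an operator $G$ as follows. It projects the first stock register and the new register onto equal sites, erases the duplicate site, joins the two labels, and multiplies by $\sqrt M$. By symmetry, $G^\dagger G=\hat n$. Also

$$
G\chi=\sqrt y\;\phi_{l+1}\otimes\phi_l^{\otimes(M-1)}.
$$

Write $G=J\sqrt{\hat n}$. The partial isometry $J$ does not depend on $x$, and it extends to a unitary with ancillas. It therefore suffices to prepare the unit vector $\Xi'=\sqrt{\hat n/y}\,\chi$.

Let $\pi_i$ be the site probabilities of $\phi_1$. For stock sites $i_1,\dots,i_M$, let $S$ be the set of occupied sites and put

$$
Y=\sum_{m=1}^M\pi_{i_m},\qquad Z=\sum_{i\in S}\pi_i.
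$$

Take expectations over the stock sites, which are independent and flat. Then $\mathbb EY=y$, and

$$
\frac{cM}d\le Y\le\frac{CM}d,\qquad \operatorname{Var}Y\le\frac{CM}{d^2},\qquad \mathbb E(M-|S|)\le\frac{CM^2}d.
$$

Let $\Pi$ project onto $\hat n\ge1$. Prepare the new register by amplifying $\Pi$, with $b=c\sqrt{M/d}$ and $\epsilon=1/d$. The stock acts only as a control. The amplification succeeds whenever $|S|\ge M/2$, and Markov's inequality bounds the probability of the other case by $CM/d\le C/M$. The result is thus within $CM^{-1/2}$ of the unit vector $\Xi=Z^{-1/2}\Pi\chi$.

Since $\sqrt{\hat n}\ge\Pi$, we have $\langle\Xi,\Xi'\rangle\ge\mathbb E\sqrt{Z/y}$. The inequality $\sqrt t\ge1+\frac12(t-1)-\frac12(t-1)^2$ gives $\mathbb E\sqrt{Y/y}\ge1-C/M$. Moreover, $0\le Y-Z\le C(M-|S|)/d$, so

$$
\frac{\mathbb E(\sqrt Y-\sqrt Z)}{\sqrt y}\le\mathbb E\frac{Y-Z}{\sqrt{Yy}}\le\frac{CM}d\le\frac CM.
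$$

Hence $\|\Xi-\Xi'\|^2\le C/M$. ∎

Now choose $\beta$ with $\beta_k<\beta<\min(\gamma,1/2)$, and put $q=d^\beta$. For $l\ge0$ define

$$
\nu_l(q)=d\,(q/d)^{2-2^{1-l}}=d^{(2-2^{1-l})(\beta-\beta_l)}, \tag{6}
$$

where the last expression is used for $l\ge1$. These numbers satisfy

$$
\nu_0=d,\qquad \nu_1=q,\qquad \nu_{l+1}=q\sqrt{\nu_l/d}.
$$

Set $M_l=\lceil\nu_l(q)\rceil$ for $1\le l\le k$. All of these tend to infinity, and $M_{l+1}/\sqrt{M_l}=O(q/\sqrt d)=o(1)$.

Prepare $M_1$ copies of $\phi_1$. At level $l$, apply Lemma 3 a total of $M_{l+1}$ times to the stock of $M_l$ copies of $\phi_l$. The stock never falls below $M_l/2$. The circuits are unitary, so the errors add. Each level contributes error $O(M_{l+1}/\sqrt{M_l})=o(1)$ and costs

$$
O\big(M_{l+1}\sqrt{d/M_l}\,\log^2d\big)=O(q\log^2d)=o(N)
$$

calls. This proves (P) for $\gamma>\beta_k$.

### C. Limits on any solver

Defer all measurements and retain all discarded systems. The state of the algorithm is then a unit vector $s(x)$ for each $x$. We regard $s$ as a vector-valued element of $L^2(\mu^d)$.

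Let $\Pi_i^l$ project onto the span of those $h_{\mathbf n}$ with $\sum_{j\in I_i}n_j\ge l$. Define

$$
\mathcal N_l=\sum_i\Pi_i^l,\qquad m_l(f)=\langle f,\mathcal N_lf\rangle.
$$

Operations independent of $x$ leave every $m_l(s)$ unchanged.

**Lemma 4.** *If the final state satisfies $m_1(s)=o(d)$ and $m_{k+1}(s)=o(1)$, then the mean fidelity is at most $W_k+o(1)$.*

*Proof.* Write $s=\sum_i|i\rangle\otimes s_i$, where $|i\rangle$ is the output register, and put $z=d^{-1/2}\sum_ir_is_i$. The square root of the fidelity at $x$ is

$$
\frac{\|\sum_ig_is_i(x)\|}{|g|}\le\frac{|p|+\sqrt d\,\|z(x)\|}{|g|}.
$$

By (5), it suffices to show that $\|z\|\to0$ in $L^2$. The Cauchy–Schwarz inequality gives $\|z\|\le C$.

In the identity $\|z\|^2=d^{-1/2}\sum_i\langle r_iz,s_i\rangle$, split $z$ into $\Pi_i^1z$ and $(1-\Pi_i^1)z$. The second part does not depend on the variables in $I_i$. Its product with $r_i$ therefore lies in the range of $\Pi_i^{k+1}$. Using $\sum_i\|s_i\|^2=1$, we obtain

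$$
\|z\|^2\le\frac C{\sqrt d}\sum_i\Big(\|\Pi_i^1z\|\,\|s_i\|+\|\Pi_i^{k+1}s\|\Big)\le C\sqrt{\frac{m_1(z)}d}+C\sqrt{m_{k+1}(s)}.
$$

For each $j$, the projector $\Pi_j^1$ commutes with all but at most $w^2$ of the $r_i$. The commuting terms contribute at most $C\|\Pi_j^1s\|$ to $\|\Pi_j^1z\|$, by Cauchy–Schwarz at each $x$. The others contribute at most $C/\sqrt d$. Thus $m_1(z)\le C(m_1(s)+1)$, and the lemma follows. ∎

**Copies.** We prove a bound that will also cover noisy calls.

**Lemma 5.** *Suppose that the algorithm depends on $x$ only through $N$ uses of an operator $A(X)$. Assume that $A$ is holomorphic, with $\|A\|\le C$, on the complex ball $|X|<3/4$. For real $X$ in this ball, assume that $A$ is a real isometry with $A^T\partial A=0$ in every real direction. Then $m_l(s)\le C_lN^l/d^{\,l-1}$.*

*Proof.* Take real $X$ and $H$ with $|X|\le9/16$ and $|H|\le1/16$. Cauchy's estimates give $A(X+iH)=A+i\partial_HA+O(|H|^2)$. The linear term in $A(X+iH)^\dagger A(X+iH)$ vanishes by assumption. Hence $\|A(X+iH)\|\le1+C|H|^2$.

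The final state is holomorphic in $X$. For real $|X|\le1/2$, a real unit vector $e$ and complex $|\zeta|\le1/16$, it obeys

$$
\|s(X+\zeta e)\|\le\exp(CN|\zeta|^2).
$$

Cauchy's estimate on the circle $|\zeta|=1/(16\sqrt N)$ gives $\|\partial_e^ls\|\le C_lN^{l/2}$.

Setting the variables in $I_i$ to zero moves $X$ by at most $\sqrt{w/d}$. By Taylor's theorem, $s$ is uniformly within $C_l(N/d)^{l/2}$ of a polynomial of degree $l-1$ in those variables, with coefficients depending on the other variables. The projector $\Pi_i^l$ annihilates this polynomial. Squaring and summing over $i$ proves the claim. ∎

A copy is the isometry $1\mapsto\psi_x$. Its holomorphic extension is $(|0\rangle+X)(1+X^TX)^{-1/2}$, and $\psi_x^T\partial\psi_x=0$. For $\gamma<\alpha_{k+1}$, Lemma 5 gives $m_1=O(N)=o(d)$ and $m_{k+1}=O(N^{k+1}/d^k)=o(1)$. Lemma 4 now completes part (a).

**Calls.** Choose

$$
U_x=I-2\omega\omega^T,\qquad \omega=(|*\rangle-\psi_x)/\sqrt2. \tag{7}
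$$

This unitary is its own inverse and maps $|*\rangle$ to $\psi_x$. Its controlled version has the same form, with $|1\rangle\otimes\omega$ in place of $\omega$.

**Lemma 6.** *If $s'$ is obtained from $s$ by one call to (7), then for $l\ge1$,*

$$
|m_l(s')-m_l(s)|\le C\sqrt{\frac{1+m_{l-1}(s)+m_{l-1}(s')}d}.
$$

*Proof.* Let $K=X\langle0|$, viewed as a multiplication operator, so that $\|K\|\le1/2$. Then

$$
\psi_x=(I+K)\sum_{j\ge0}\binom{-1/2}{j}(K^\dagger K)^j|0\rangle.
$$

Consequently, the call is a norm-convergent sum of *words*. A word of length $n$ is a product of $n$ factors $K$ or $K^\dagger$ and of contractions independent of $x$. Its norm is at most $2^{-n}$. The absolute values of the coefficients of the words of length $n$ sum to at most $C(n+1)$.

We need two estimates. First, the three-term recurrence for orthogonal polynomials shows that multiplication by $x_j$ changes only $n_j$, and by at most one. Hence $[\Pi_i^l,x_j]$ vanishes unless $j\in I_i$. In that case it equals $[\Pi_i^l,x_j]\Pi_i^{l-1}$ and has norm at most $2R$. Therefore

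$$
\|[\mathcal N_l,K]f\|^2\le\frac1{4R^2d}\sum_j\|[\mathcal N_l,x_j]f\|^2\le\frac{w^2}d\,m_{l-1}(f). \tag{8}
$$

Second, a word $B$ of length $n$ changes the integer eigenvalue of each $\mathcal N_l$ by at most $nw$. If $Q_u$ are the spectral projectors of $\mathcal N_l$, then

$$
\|Q_uBf\|^2\le4^{-n}\sum_{|u'-u|\le nw}\|Q_{u'}f\|^2.
$$

Multiplying by $u$ and summing gives, for unit $f$,

$$
m_l(Bf)\le C(n+1)^2\,4^{-n}\,(m_l(f)+1). \tag{9}
$$

Now $m_l(s')-m_l(s)=\langle s',[\mathcal N_l,U_x]s\rangle$. By the Leibniz rule, a word of length $n$ contributes $n$ terms of the form

$$
\langle B_1^\dagger s',[\mathcal N_l,K^\sharp]B_2s\rangle,
$$

where $K^\sharp$ is $K$ or $K^\dagger$, and the lengths of $B_1$ and $B_2$ sum to $n-1$.

If $K^\sharp=K$, apply (8) to $B_2s$. Otherwise use $[\mathcal N_l,K^\dagger]=-[\mathcal N_l,K]^\dagger$ and apply (8) to $B_1^\dagger s'$. By (9), each term is at most $Cn2^{-n}$ times the square root in the statement. The sum over all words converges. ∎

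Let $\bar m_l$ be the largest value of $m_l$ during the run. Then $\bar m_0=d$, and initially $m_l=0$ for $l\ge1$. Lemma 6 gives

$$
\bar m_l\le CN\sqrt{(1+\bar m_{l-1})/d}.
$$

For $N\le\sqrt d$, induction using the recurrence for (6) yields

$$
\bar m_l\le C_l\big(\nu_l(N)+N/\sqrt d\big).
$$

If $\gamma<\beta_{k+1}$, then $\gamma<1/2$, so $\bar m_1=o(d)$ and $\bar m_{k+1}=o(1)$. Lemma 4 completes part (b).

### D. Noisy calls

**No algorithm exceeds $W_k$.** Use (7), with the control qubit included in $\omega$. Strengthen the algorithm by telling it when a call has failed. With probability $1-\eta$ the call applies $U_x$, and otherwise the register is lost to the environment. This flagged channel can simulate the original noisy call.

We may apply any isometry to the lost register, even one depending on $x$, without changing the channel. For an integer $\kappa\ge2$, define

$$
\Gamma=\frac1{\sqrt\kappa}\sum_{j=1}^\kappa\omega^{\otimes(j-1)}\otimes I\otimes\omega^{\otimes(\kappa-j)}+(1-\sqrt\kappa)\,\omega^{\otimes\kappa}\omega^T.
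$$

For real $X$, we have $\Gamma\omega=\omega^{\otimes\kappa}$. A vector $v\perp\omega$ is mapped to the normalised symmetric tensor with one factor $v$ and all other factors $\omega$. So $\Gamma$ is an isometry, and $\Gamma^T\partial\Gamma$ is antisymmetric.

Differentiating $\Gamma\omega=\omega^{\otimes\kappa}$ gives $(\partial\Gamma)\omega=(\sqrt\kappa-1)\Gamma\,\partial\omega$. For $v\perp\omega$, each term of $(\partial\Gamma)v$ has either zero or two factors orthogonal to $\omega$. It is therefore orthogonal to $\Gamma v'$ for every $v'\perp\omega$.

These facts determine $\Gamma^T\partial\Gamma$, and direct differentiation of (7) gives $U_x^T\partial U_x$. With $\Omega=\omega\,\partial\omega^T-\partial\omega\,\omega^T$, they are

$$
\Gamma^T\partial\Gamma=-(\sqrt\kappa-1)\,\Omega,\qquad U_x^T\partial U_x=2\,\Omega.
$$

Choose $\kappa$ so large that $\theta=2(1-\eta)/[\eta(\sqrt\kappa-1)]\le1$. The flagged channel has the isometric dilation

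$$
A=\begin{pmatrix}\sqrt{1-\eta}\;U_x\\ \sqrt{\eta\theta}\;\Gamma\\ \sqrt{\eta(1-\theta)}\;I\end{pmatrix}.
$$

The three blocks lie in orthogonal sectors of the environment. In the last two, the environment holds the register and the algorithm receives the failure flag. By the choice of $\theta$,

$$
A^T\partial A=\big[2(1-\eta)-\eta\theta(\sqrt\kappa-1)\big]\Omega=0.
$$

The operator $A$ is built from a fixed number of factors $\omega$ and $\omega^T$. It is therefore holomorphic on $|X|<3/4$, with a bound independent of $d$. Lemmas 5 and 4 give $\mathcal F_{\rm noisy}\le W_k+o(1)$ for $\gamma<\alpha_{k+1}$.

**The value $W_k$ is attained.** A noisy call on $|1\rangle|*\rangle$ gives

$$
\rho=(1-\eta)|\Psi\rangle\langle\Psi|+\eta I/D,\qquad \Psi=|1\rangle\otimes\psi_x,
$$

where $D\ge d$ is the dimension of the register. We purify it by repeated swap tests, as in Childs et al. (2025).

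A swap test on two copies succeeds with probability at least $1/2$. It leaves one register in the state $(\rho+\rho^2)/(1+\operatorname{tr}\rho^2)$, which has the same form as $\rho$. The largest eigenvalue changes by

$$
\lambda\mapsto\frac{\lambda+\lambda^2}{1+\lambda^2}+O(1/D).
$$

The iterates of the limiting map tend to one for every $\lambda>0$. Thus any fixed noise level $\eta'>0$ is reached with a bounded expected number of calls.

Now apply $L/(2\sqrt w)$, extended by zero outside the encoding space. At each site, the pure part has unnormalised weight at least $(1-\eta')/(5wd)$. The noise has weight at most $2\eta'/d$. The site distribution is therefore still flat, and the collision probabilities of appendix B obey the same bounds.

Given an outcome $\tau$, the gentle measurement lemma puts the state within $o(1)$ of the state conditioned on $E_\tau$ alone. In the latter state, all $k$ registers come from the pure part with probability $1-O(\eta')$. We obtain $\phi_k$ with error $O(\eta')+o(1)$.

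For $\gamma>\alpha_k$, the expected number of calls is $o(N)$. By Markov's inequality, a suitable cut-off that is still $o(N)$ is exceeded with probability $o(1)$. This proves (P) and completes Theorem 1. ∎

### E. The two examples

**Locality.** Consider $\dot x_i=f_i(x)$, where $f_i$ depends only on $x_i$ and its neighbours in a graph of bounded degree. Suppose that solutions stay in $[-R',R']^d$ up to time $T$. Suppose also that $f$ is $\Lambda$-Lipschitz there in the maximum norm, with $R'$ and $\Lambda$ independent of $d$.

Take two solutions that agree initially within distance $r$ of site $i$. Let $\Delta_n(t)$ be their largest difference within distance $n$ of $i$. Then $\Delta_n(t)\le\Lambda\int_0^t\Delta_{n+1}$ for $n\le r$, and $\Delta_{r+1}\le2R'$. Hence

$$
\Delta_0(T)\le\delta_r:=2R'\frac{(\Lambda T)^{r+1}}{(r+1)!}. \tag{10}
$$

This proves (H2), with balls as windows.

**The cubic model.** The solution of (3) is

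$$
\Phi_i=\frac{x_ie^T}{\sqrt{1+ax_i^2(e^{2T}-1)}}.
$$

It is analytic, bounded and non-constant on the real line, so it agrees with no polynomial on $[-R,R]$. Thus $W_k$ is independent of $d$ and is less than one.

As $T\to\infty$, the solution converges boundedly to $\operatorname{sgn}(x_i)/\sqrt a$. The Legendre coefficients of the sign function in degrees $1,3,5$ are $3/2$, $-7/8$ and $11/16$. Their weights are $3/4$, $7/64$ and $11/256$, which gives the values in section 3.

**The Lorenz-96 model.** While $\max_j|x_j|\le2R$, this maximum grows at a rate of at most $8R^2+|F|$. So $R'=2R$ is valid for the stated lead times, and (10) applies. We claim that, for every $k$,

$$
\liminf_{d\to\infty}\|(1-P_k)\Phi_1\|_{L^2}>0. \tag{11}
$$

By translation invariance, this gives both the lower bound in (H1) and $\limsup W_k<1$.

Suppose that the norm in (11) tends to zero along a sequence of even $d$. Fix $r$, and take the conditional expectation of $\Phi_1$ given the variables within distance $r$ of site 1. By (10), it is uniformly within $\delta_r$ of $\Phi_1$. By Grönwall's inequality, it is Lipschitz uniformly in $d$.

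Conditional expectation commutes with $P_k$. So the Arzelà–Ascoli theorem gives a subsequence along which these functions converge uniformly to a polynomial of degree at most $k$.

Now restrict to alternating data $u,v,u,v,\dots$. The flow preserves this pattern and reduces, for every even $d$, to

$$
\dot u=(v-u)v-u+F,\qquad \dot v=(u-v)u-v+F.
$$

For every $r$, the value $u(T)$ is uniformly within $\delta_r$ of a polynomial of degree at most $k$ in $(u_0,v_0)$. It is therefore itself a polynomial, and by symmetry so is $v(T)$.

Their difference vanishes when $u_0=v_0$, so its quotient by $u_0-v_0$ is also a polynomial. Subtracting the two equations gives

$$
\frac{u(T)-v(T)}{u_0-v_0}=\exp\Big(-\int_0^T(1+u+v)\,dt\Big).
$$

On the diagonal, $u=v=F+(u_0-F)e^{-t}$. There the right-hand side is a positive constant times $\exp[-2(1-e^{-T})u_0]$, which is not a polynomial. This contradiction proves (11).

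Finally, given $\xi$, choose $k$ with $\alpha_{k+1}>1-\xi$ and $\beta_{k+1}>1/2-\xi$. For both models, $W_k$ stays bounded away from one. The optimal fidelities are non-decreasing in $N$, so Theorem 1 gives Corollary 2. ∎
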